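\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\def\H{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Mock theta functions over totally real fields]{Mock theta functions and Rank-Crank type PDE's over totally real fields}
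\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct mock theta functions for the Hilbert modular groups of all totally real fields $F\neq\Q$. Every unary theta series over $F$ with algebraic coefficients which is anti-holomorphic in exactly one variable is the shadow of such a function, whose Fourier coefficients are algebraic with bounded denominators. Poles are unavoidable, but they can be confined to the zeros of any prescribed arithmetic modular form of parallel weight at least $3$. The construction rests on an explicit substitute for the Lerch sum, which satisfies a Rank-Crank type PDE at each real place. It also yields Ramanujan-type congruences modulo all prime powers.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Dyson's \textit{rank} of a partition is the difference between its largest part and its number of parts. With $(a)_m:=\prod_{j=0}^{m-1}(1-aq^j)$, the generating functions of the rank and of the Andrews--Garvan \textit{crank}, each divided by $1-z$, are
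$$
\mathcal{R}(z;q):=\frac1{1-z}\sum_{m\ge0}\frac{q^{m^2}}{(zq)_m(q/z)_m},\qquad
\mathcal{C}(z;q):=\frac{(q)_\infty}{(z)_\infty(q/z)_\infty}.
$$
The series $2\mathcal{R}(-1;q)$ is one of Ramanujan's \textit{mock theta functions}. The two generating functions are linked by the Rank-Crank PDE.

\begin{theorem}[Atkin and Garvan \cite{AG}]\label{AGTheorem}
With $\delta_z:=z\,\partial/\partial z$ and $\delta_q:=q\,\partial/\partial q$,
$$
\left(6\delta_q+\delta_z+\delta_z^2\right)\mathcal{R}(z;q)=2z\,(q)_\infty^2\,\mathcal{C}(z;q)^3 .
$$
\end{theorem}

Zwegers \cite{Zw1} showed that Lerch sums, from which $\mathcal{R}$ is built, become Jacobi forms once a series of error functions is added. Bringmann and Zwegers \cite{BZ} saw that the heat operator annihilates this series, so that Theorem \ref{AGTheorem} belongs to an infinite family of PDE's; for later extensions see \cite{Zw2,CDG,JJ}. At torsion points one obtains mock modular forms whose shadows are unary theta series. Every unary theta series is the shadow of a form with algebraic coefficients \cite{BS}, and even of one with bounded denominators \cite{LS}. Such integrality underlies the congruences in \cite{BO,BZ}.

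All of this concerns $\SL_2(\Z)$, and one would like to know whether mock theta functions exist in higher rank. The Koecher principle forbids the poles at cusps on which the classical theory depends. Over totally real fields, Bruinier \cite{Br} therefore replaced harmonic Maass forms by Whittaker forms, which are not modular. For Siegel modular forms of degree two, Westerholt-Raum \cite{WR} allowed poles in the interior. The theta integrals of Kudla and Millson \cite{KM,FK} lead to mixed forms, whose shadows are sums of products of theta series. As far as we know, neither a Lerch sum nor a pure mock theta function with algebraic coefficients has been given over a totally real field other than $\Q$. Here we construct both, over every such field.

Let $F$ be totally real of degree $n\ge2$, with ring of integers $\OO$, different $\fd$, and embeddings $x\mapsto x_j$. We regard $F$ as a subring of $\C^n$ and put $e(z):=\exp(2\pi i\sum_j z_j)$ and $N(z):=\prod_j z_j$. Throughout, $\tau\in\H^n$ and $y:=\im\tau$. Let $\theta(\tau):=\sum_{x\in\OO}e(x^2\tau)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in a small enough principal congruence subgroup $\Gamma(\fn)$, the quotient $J(\gamma,\tau):=\theta(\gamma\tau)/\theta(\tau)$ is a square root of $N(c\tau+d)$. We set
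$$
J_k:=\prod_j(c_j\tau_j+d_j)^{k_j}\quad(k\in\Z^n),\qquad
J_k:=J\cdot J_{k-\frac12}\quad\left(k\in\left(\tfrac12+\Z\right)^n\right).
$$
A number stands for a parallel weight, and $\one_S$ is the indicator vector of $S\subset\{1,\dots,n\}$. A function $g$ \textit{has weight $k$} if $g(\gamma\tau)=J_k(\gamma,\tau)g(\tau)$ on some $\Gamma(\fn)$. A function $\Psi$ on $\C^n\times\H^n$, not necessarily holomorphic, is a \textit{Jacobi form of weight $k$ and index $\alpha\in F$} if for some $\fn$, all $\gamma\in\Gamma(\fn)$, and all $\ell,\ell'\in\fn$,
\begin{equation}\label{Jacobi}
\begin{split}
\Psi\left(\frac{u}{c\tau+d};\gamma\tau\right)&=J_k(\gamma,\tau)\,e\left(\frac{c\alpha u^2}{c\tau+d}\right)\Psi(u;\tau),\\
\Psi(u+\ell\tau+\ell';\tau)&=e\left(-\alpha\ell^2\tau-2\alpha\ell u\right)\Psi(u;\tau).
\end{split}
\end{equation}

From now on $\alpha\in\OO$ satisfies $\alpha_1<0$ and $\alpha_j>0$ for $j\ge2$. Choose $r,s\in\OO$ and $\kappa\in\fd^{-1}$ with
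\begin{equation}\label{Pell}
r^2+\alpha s^2=1,\qquad r_1>1,\qquad \Tr\kappa=1 .
\end{equation}
This is possible by Lemma \ref{PellLemma}. For $\lambda,\rho\in F$ and $u\in\C^n$ put
$$
\lambda^*:=\frac{1/2+\alpha s\lambda}{r},\qquad
\rho^*:=\frac{\kappa/4+\alpha s\rho}{r},\qquad
v:=\frac{\alpha s u}{r}.
$$
Our substitute for the Lerch sum is $\mu_{\lambda,\rho}:=A_{\lambda,\rho}/\vartheta_{\lambda,\rho}$, where
\begin{align*}
\vartheta_{\lambda,\rho}(u;\tau)&:=\sum_{x\in\OO+\lambda^*}e\left(x^2\tau+2x(v+\rho^*)\right),\\
A_{\lambda,\rho}(u;\tau)&:=\sum_{\substack{x\in\OO+\lambda^*\\ \nu\in\OO+\lambda}}
\bigl(\sgn\nu_1-\sgn(sx+r\nu)_1\bigr)\,
e\left((x^2+\alpha\nu^2)\tau+2x(v+\rho^*)+2\alpha\nu(u+\rho)\right),
\end{align*}
and $\sgn0:=0$. Let $\Sc$ be the space of functions $F\to\C$ which are supported on a fractional ideal and periodic modulo another. With $E(t):=2\int_0^te^{-\pi z^2}dz$, define for $\phi\in\Sc$
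$$
R_\phi(u;\tau):=\sum_{\nu\in F}\phi(\nu)
\left(\sgn\nu_1-E\left(2\sqrt{|\alpha_1|y_1}\left(\nu_1+\frac{\im u_1}{y_1}\right)\right)\right)
e\left(\alpha\nu^2\tau+2\alpha\nu u\right).
$$
Let $\phi_{\lambda,\rho}(\nu)$ equal $e(2\alpha\rho\nu)$ on $\OO+\lambda$ and $0$ elsewhere. Each real place has its heat operator
$$
H_j:=8\pi i\alpha_j\frac{\partial}{\partial\tau_j}-\frac{\partial^2}{\partial u_j^2}.
$$

\begin{theorem}\label{PDETheorem}
Let $\lambda,\rho\in F$.
\begin{enumerate}
\item The function $\widehat\mu_{\lambda,\rho}:=\mu_{\lambda,\rho}-R_{\phi_{\lambda,\rho}}$ is a Jacobi form of weight $\frac12$ and index $\alpha$.
\item For every $j$, the function $\vartheta_{\lambda,\rho}^3\,H_j\mu_{\lambda,\rho}$ is a nonzero holomorphic Jacobi form of weight $2+2\cdot\one_{\{j\}}$ and index $\alpha+3\alpha^2s^2/r^2$.
\end{enumerate}
\end{theorem}

A classical Lerch sum is an indefinite theta series over a cone with an isotropic wall, and this wall adds nothing to the non-holomorphic part. Our quadratic form $x^2+\alpha\nu^2$ is definite at $n-1$ places, so it has no isotropic vector over $F$. Instead, the unit $r+s\sqrt{-\alpha}$ supplies a second wall of the same shape as the first, and we place the contribution of that wall at a zero of a theta function. The use of a unit follows Zwegers' treatment of Hecke-type double sums in \cite[Chapter 4]{Zw1}.

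We turn to mock theta functions. For $S\subset\{1,\dots,n\}$ put
$$
k:=\frac12+\one_S,\qquad
D_S:=\prod_{j\in S}\frac1{4\pi i\alpha_j}\frac{\partial}{\partial u_j},\qquad
R_{\phi,S}(\tau):=D_SR_\phi(u;\tau)\big|_{u=0}.
$$
Let $S'$ be the symmetric difference of $S$ and $\{1\}$, and let $\tau^*:=(\overline\tau_1,\tau_2,\dots,\tau_n)$. The function $R_{\phi,S}$ is holomorphic in $\tau_2,\dots,\tau_n$. We check in Section \ref{MockSection} that, with a constant $C_S\neq0$,
\begin{equation}\label{Shadow}
\frac{\partial R_{\phi,S}}{\partial\overline\tau_1}=C_S\,y_1^{-k_1}\,\Theta_{\phi,S},\qquad
\Theta_{\phi,S}(\tau):=\sum_{\nu\in F}\phi(\nu)\Bigl(\prod_{j\in S'}\nu_j\Bigr)e\left(\alpha\nu^2\tau^*\right).
\end{equation}
As $\alpha$, $\phi$, and $S$ vary, these are all the unary theta series over $F$ which are anti-holomorphic in $\tau_1$ and holomorphic in the other variables. A \textit{mock theta function with shadow $\Theta_{\phi,S}$} is a meromorphic function $f$ on $\H^n$ for which $f-R_{\phi,S}$ has weight $k$. We call a Fourier series \textit{arithmetic} if its exponents are totally positive or zero and its coefficients lie in a number field and have bounded denominators. The following is our main result.

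\begin{theorem}\label{MockTheorem}
Let $\phi\in\Sc$ take algebraic values, and let $S\subset\{1,\dots,n\}$.
\begin{enumerate}
\item Let $M\neq0$ be an arithmetic holomorphic Hilbert modular form of parallel integral weight $w\ge3$. There is a mock theta function $f$ with shadow $\Theta_{\phi,S}$ such that $Mf$ is holomorphic on $\H^n$ and arithmetic. In particular, for $M=\theta^6$ the expansion of $f$ itself at the cusp $\infty$ is arithmetic.
\item If $\Theta_{\phi,S}\neq0$, then no mock theta function with this shadow is holomorphic on all of $\H^n$.
\end{enumerate}
\end{theorem}

As over $\Q$, integrality leads to congruences on residue classes which miss the shadow.

\begin{theorem}\label{CongruenceTheorem}
Let $\phi$ and $S$ be as in Theorem \ref{MockTheorem}, and let $p$ be any prime. There is a mock theta function $f=\sum_m c(m)e(m\tau)$, with algebraic integer coefficients and with shadow a nonzero multiple of $\Theta_{\phi,S}$, which has the following property.

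Let $\fm$ be a fractional ideal containing the exponents of $f$ and the numbers $\alpha\nu^2$ with $\phi(\nu)\neq0$. Let $\mathcal{A}\subset\fm$ be a coset of a fractional ideal which contains none of these $\alpha\nu^2$, and let $j\in\N$. Then there is an ideal $\fn$ such that every totally positive prime element $\varpi\equiv1\pmod\fn$ admits an exponent $t\ge1$ with
$$
c\left(\varpi^{2t}m\right)\equiv0\pmod{p^j}\qquad
\text{for all $m\in\mathcal{A}$ with $\ord_\varpi(m)=1$.}
$$
\end{theorem}

\begin{remark}
Cosets $\mathcal{A}$ exist: one may require $\alpha m$ to be a quadratic non-residue modulo an auxiliary prime. Our results fall short of the classical ones in two respects. We do not identify the Jacobi forms in Theorem \ref{PDETheorem} (2) with infinite products, and the function in Theorem \ref{CongruenceTheorem} depends on $p$ through the position of its poles.
\end{remark}

Sections \ref{PDESection} and \ref{MockSection} contain the proofs of Theorems \ref{PDETheorem} and \ref{MockTheorem}. An example over $\Q(\sqrt5)$ is worked out in Section \ref{ExampleSection}, and Theorem \ref{CongruenceTheorem} is proved in Section \ref{CongruenceSection}.

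\section{Proof of Theorem \ref{PDETheorem}}\label{PDESection}

\begin{lemma}\label{PellLemma}
The conditions \eqref{Pell} have solutions, and $|N(r)|$ can be made arbitrarily large.
\end{lemma}

\begin{proof}
Since $1$ is primitive in the lattice $\OO$, whose dual is $\fd^{-1}$, the element $\kappa$ exists. The field $F(\sqrt{-\alpha})$ has two real and $n-1$ complex places, so its unit rank exceeds that of $F$ by one. Hence $\OO[\sqrt{-\alpha}]$ contains a unit $r+s\sqrt{-\alpha}$ of infinite order and relative norm $1$. After a change of sign, $r_1=\cosh t_0>1$ and $r_j=\cos t_j$ for $j\ge2$. Taking the $l$-th power of the unit multiplies each $t_j$ by $l$. By Dirichlet's approximation theorem, infinitely many $l$ satisfy $\cos(lt_j)\ge\frac12$ for all $j\ge2$, and along these $N(r)\to\infty$.
\end{proof}

In this section $v$ is at first an independent variable. For $\xi=(x,\nu)$ and $z=(v,u)$ in $(\C^n)^2$ write
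$$
Q(\xi):=x^2+\alpha\nu^2,\qquad \langle\xi,z\rangle:=2xv+2\alpha\nu u,\qquad \Lambda:=\im(z)/y .
$$
For $t\in\R$ we use the linear forms
$$
X_t(\xi):=x_1\cosh t+\sqrt{|\alpha_1|}\,\nu_1\sinh t,\qquad
Y_t(\xi):=x_1\sinh t+\sqrt{|\alpha_1|}\,\nu_1\cosh t .
$$
They satisfy $Q(\xi)_1=X_t^2-Y_t^2$ and $dY_t/dt=X_t$. For $\psi,\phi\in\Sc$ define
\begin{align*}
\vartheta_\psi(v;\tau)&:=\sum_{x\in F}\psi(x)\,e\left(x^2\tau+2xv\right),\\
W_t(z;\tau)&:=\sum_{\xi\in F^2}\psi(x)\phi(\nu)\,e^{-4\pi y_1Y_t(\xi+\Lambda)^2}\,e\bigl(Q(\xi)\tau+\langle\xi,z\rangle\bigr).
\end{align*}
The second series is a Siegel theta function. We need the following cases of the classical transformation law for theta series (see \cite{We,Sh3}).

\begin{proposition}\label{ThetaProposition}
Let $\psi,\phi\in\Sc$.
\begin{enumerate}
\item The function $\vartheta_\psi$ is a Jacobi form of weight $\frac12$ and index $1$.
\item For $\gamma$ in a congruence subgroup which does not depend on $t$,
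$$
W_t\left(\frac{z}{c\tau+d};\gamma\tau\right)
=|c_1\tau_1+d_1|\prod_{j\ge2}(c_j\tau_j+d_j)\;e\left(\frac{cQ(z)}{c\tau+d}\right)W_t(z;\tau).
$$
\item For $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(F)$ and any choice of square roots, there is a $\phi^\sigma\in\Sc$ with
$$
(c_1\overline\tau_1+d_1)^{k_1-2}\prod_{j\ge2}(c_j\tau_j+d_j)^{-k_j}\;\Theta_{\phi,S}(\sigma\tau)=\Theta_{\phi^\sigma,S}(\tau).
$$
\end{enumerate}
\end{proposition}

Define $t_0\neq0$ by $r_1=\cosh t_0$ and $s_1\sqrt{|\alpha_1|}=\sinh t_0$, and put
\begin{align*}
A(z;\tau)&:=\sum_{\xi\in F^2}\psi(x)\phi(\nu)\bigl(\sgn Y_0(\xi)-\sgn Y_{t_0}(\xi)\bigr)\,e\bigl(Q(\xi)\tau+\langle\xi,z\rangle\bigr).
\end{align*}
Let $\widehat A$ be the same series with $\sgn Y_t(\xi)$ replaced by $E\left(2\sqrt{y_1}\,Y_t(\xi+\Lambda)\right)$. The nonzero terms of $A$ have $Y_0Y_{t_0}\le0$, so that
\begin{equation}\label{Positive}
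Q(\xi)_1=\frac{Y_0^2+Y_{t_0}^2-2Y_0Y_{t_0}\cosh t_0}{\sinh^2t_0}\ge\frac{Y_0^2+Y_{t_0}^2}{\sinh^2t_0}.
\end{equation}
At the other places $Q$ is positive definite. Thus $A$ is holomorphic on $(\C^n)^2\times\H^n$.

For $t\ge0$ we have $0\le1-E(t)\le e^{-\pi t^2}$. This applies to all terms of $R_\phi$ with $|\nu_1|>|\im u_1|/y_1$, and in the remaining terms $\nu_1$ is bounded. Hence the terms of $R_\phi$ and their derivatives have Gaussian decay in $\nu$, locally uniformly, and $R_\phi$ is smooth.

The next lemma writes $\widehat A$ as a theta integral, in the manner of \cite{FK}.

\begin{lemma}\label{CompletionLemma}
For some $\fn$, all $\gamma\in\Gamma(\fn)$, and all $\ell,\ell'\in\fn\times\fn$,
\begin{align*}
\widehat A\left(\frac{z}{c\tau+d};\gamma\tau\right)&=N(c\tau+d)\,e\left(\frac{cQ(z)}{c\tau+d}\right)\widehat A(z;\tau),\\
\widehat A(z+\ell\tau+\ell';\tau)&=e\bigl(-Q(\ell)\tau-\langle\ell,z\rangle\bigr)\widehat A(z;\tau).
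\end{align*}
\end{lemma}

\begin{proof}
Let $W_t^\sharp$ be the series $W_t$ with the extra factor $X_t(\xi+\Lambda)$ in each term. Since $E'(t)=2e^{-\pi t^2}$,
$$
\widehat A=-4\sqrt{y_1}\int_0^{t_0}W_t^\sharp\,dt .
$$
In particular $\widehat A$ converges absolutely, and the second formula follows by shifting $\xi$.

Let $\partial$ be the holomorphic derivative in $z$ along the real vector, supported at the first place, on which $X_t=1$ and $Y_t=0$. It annihilates $Y_t(\Lambda)$, so
$$
W_t^\sharp=\frac{1}{4\pi i}\,\partial W_t+X_t(\Lambda)W_t .
$$
Apply $\partial$ to Proposition \ref{ThetaProposition} (2). We find that $\partial W_t/(4\pi i)$ is transformed into the automorphy factor of $W_t$ times
$$
(c_1\tau_1+d_1)\frac{\partial W_t}{4\pi i}+c_1X_t(z)W_t .
$$
Under the same substitution, $\Lambda$ becomes $(c\tau+d)\Lambda-cz$. The two terms in $X_t(z)$ cancel, so the automorphy factor of $W_t^\sharp$ is $c_1\tau_1+d_1$ times that of $W_t$. Finally, $\sqrt{y_1}$ removes the factor $|c_1\tau_1+d_1|$.
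\end{proof}

\begin{proof}[Proof of Theorem \ref{PDETheorem}]
(1) Take $\phi=\phi_{\lambda,\rho}$, and let $\psi(x)$ equal $e(2\rho^*x)$ on $\OO+\lambda^*$ and $0$ elsewhere. By \eqref{Pell}, the map
$$
\xi=(x,\nu)\longmapsto\xi'=(x',\nu'):=(rx-\alpha s\nu,\;sx+r\nu)
$$
preserves $Q$ and $\OO^2$, and $Y_{t_0}(\xi)=Y_0(\xi')$. It sends $(\lambda^*,\lambda)$ to a vector $(\frac12,\lambda')$, and $(\rho^*,\rho)$ to a vector $(\frac\kappa4,\rho')$. Therefore
$$
\psi(x)\phi(\nu)=\psi'(x')\,\phi_{\lambda',\rho'}(\nu'),
$$
where $\psi'(x)$ equals $e(\kappa x/2)$ on $\OO+\frac12$ and $0$ elsewhere. In $A-\widehat A$ we sum the terms belonging to $t=0$ over $\xi$, and those belonging to $t=t_0$ over $\xi'$. This gives
\begin{equation}\label{TwoWalls}
A(z)-\widehat A(z)=\vartheta_\psi(v)\,R_\phi(u)-\vartheta_{\psi'}(v')\,R_{\phi_{\lambda',\rho'}}(u'),\qquad z'=(v',u').
\end{equation}
For $x\in\OO+\frac12$ we have $\Tr(\kappa x)\in\frac12+\Z$. Hence $\psi'$ is odd and $\vartheta_{\psi'}(0)=0$.

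Now set $v=\alpha su/r$, which means that $v'=0$. Then $A$ and $\vartheta_\psi$ become $A_{\lambda,\rho}$ and $\vartheta_{\lambda,\rho}$. For each $\tau$, the latter is a nonzero Fourier series in $u$. Equation \eqref{TwoWalls} now reads
$$
\widehat\mu_{\lambda,\rho}(u;\tau)=\frac{\widehat A\bigl((v,u);\tau\bigr)}{\vartheta_\psi(v;\tau)}.
$$
As $Q(z)-v^2=\alpha u^2$, the claim follows from Lemma \ref{CompletionLemma} and Proposition \ref{ThetaProposition} (1).

(2) We drop the subscripts $\lambda,\rho$. Each $H_j$ annihilates $e_\nu:=e(\alpha\nu^2\tau+2\alpha\nu u)$. Let $T$ be the argument of $E$ in the definition of $R_\phi$. It involves only $\tau_1$ and $u_1$, and
\begin{align*}
H_1\bigl(E(T)e_\nu\bigr)
&=e_\nu\left(8\pi i\alpha_1\frac{\partial}{\partial\tau_1}-\frac{\partial^2}{\partial u_1^2}-8\pi i\alpha_1\nu_1\frac{\partial}{\partial u_1}\right)E(T)\\
&=\frac{|\alpha_1|}{y_1}\bigl(E''(T)+2\pi TE'(T)\bigr)e_\nu=0 .
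\end{align*}
Thus $H_jR_\phi=0$ and $H_j\mu=H_j\widehat\mu$ for all $j$. The heat operator commutes with the elliptic transformations and intertwines the modular ones in weights $\frac12$ and $\frac52$ \cite[\S3]{EZ}. This is an identity of differential operators, so it also holds for smooth functions. Hence $H_j\mu$ is a meromorphic Jacobi form of weight $\frac12+2\cdot\one_{\{j\}}$ and index $\alpha$. By the quotient rule, $\vartheta^3H_j\mu$ is holomorphic.

It remains to prove that $H_j\mu\ne0$. We first show that $\mu$ has poles. Otherwise, for fixed $\tau$, there is an everywhere convergent Fourier expansion $\mu=\sum_\nu b(\nu)e_\nu$. Choose $\fn$ such that $\phi$ is $\fn$-periodic and $\widehat\mu$ satisfies \eqref{Jacobi}. The second law in \eqref{Jacobi} says that $b(\nu)-\phi(\nu)\sgn\nu_1$ is $\fn$-periodic. Thus $b$ is a nonzero constant on at least one of the sets $\{\nu\in\lambda+\fn:\pm\nu_1>0\}$. Each of these sets contains a sequence along which $|\nu_1|\to\infty$ while $\nu_2,\dots,\nu_n$ stay bounded. Along it $|e_\nu|\to\infty$, which contradicts convergence.

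Let $Z\neq\emptyset$ be the polar set of $\mu$. Near a general point of a component of $Z$ we have $\mu=g/h^l$, where $h$ is a local equation, $g$ is a unit, and $l\ge1$. The coefficient of $h^{-l-2}$ in $H_j\mu$ is $-l(l+1)g\,(\partial h/\partial u_j)^2$. If $H_j\mu=0$, then $\partial/\partial u_j$ is tangent to $Z$, so $Z$ is stable under all translations of $u_j$. It is also closed and stable under $\fn\tau+\fn$. Now $\fn+\R\one_{\{j\}}$ is dense in $\R^n$, since no nonzero element of the dual lattice has $j$-th coordinate $0$. So $Z$ contains a whole fibre $\C^n\times\{\tau\}$. This is impossible, because $\vartheta$ vanishes on $Z$.
\end{proof}

\section{Proof of Theorem \ref{MockTheorem}}\label{MockSection}

We use three standard facts on Hilbert modular forms. For the first two see \cite[Chapter I]{Fr}, and for the third see \cite{Sh1,Ra}.

\begin{proposition}\label{HilbertProposition}
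Let $\Gamma$ be a small enough principal congruence subgroup.
\begin{enumerate}
\item \textup{(Koecher principle)} Suppose that a holomorphic function on $\H^n$ transforms with some weight under the stabilizer of a cusp in $\Gamma$. Then the exponents of its expansion at that cusp are totally positive or zero.
\item The holomorphic forms of parallel integral weight $w\ge3$ on $\Gamma$ are spanned by the Eisenstein and Poincar\'e series
$$
\sum_{\gamma\in\Delta\backslash\Gamma}g|_w\gamma,\qquad g=e(m\tau)|_w\sigma^{-1},\quad\sigma\in\SL_2(F).
$$
Here either $m=0$ and $\Delta$ is the stabilizer of $\sigma\infty$, or $m$ is totally positive and $\Delta$ is the unipotent part of that stabilizer. The series of absolute values converge locally uniformly for every real $w>2$.
\item The holomorphic forms of any parallel integral weight on $\Gamma$ have a basis of arithmetic forms.
\end{enumerate}
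\end{proposition}

Carrying out the differentiation $D_S$, we find
$$
R_{\phi,S}(\tau)=\sum_{\nu\in F}\phi(\nu)\Bigl(\prod_{j\in S\setminus\{1\}}\nu_j\Bigr)\beta(\nu_1,y_1)\,e\left(\alpha\nu^2\tau\right),
$$
where, with $\beta_0:=\sgn\nu_1-E\bigl(2\nu_1\sqrt{|\alpha_1|y_1}\bigr)$,
$$
\beta=\beta_0\quad\text{if }1\notin S,\qquad\quad
\beta=\nu_1\beta_0-\frac{e^{-4\pi|\alpha_1|\nu_1^2y_1}}{2\pi\sqrt{|\alpha_1|y_1}}\quad\text{if }1\in S .
$$
This gives \eqref{Shadow}, with $C_S=-i\sqrt{|\alpha_1|}$ in the first case and $C_S=i/(8\pi\sqrt{|\alpha_1|})$ in the second. It also gives
\begin{equation}\label{Growth}
\prod_jy_j^{k_j/2}\,|R_{\phi,S}(\tau)|\ll N(y)^{\frac14}\sum_{\nu}|\phi(\nu)|\,e^{-\pi\sum_j|\alpha_j|\nu_j^2y_j}\ll N(y)^{\frac14}+N(y)^{-\frac14}.
\end{equation}
For the last step, one makes the $y_j$ comparable by means of a unit.

The proof of part (1) compares two constructions. Theorem \ref{PDETheorem} controls the coefficients but not the poles, while Poincar\'e series control the poles but not the coefficients. The $\phi_{\lambda,\rho}$ span the algebraic-valued functions in $\Sc$ over $\overline\Q$, so in part (1) we may assume that $\phi=\phi_{\lambda,\rho}$.

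We order exponents by a linear form close to the trace which is injective on $F$. A nonzero series whose exponents lie in a lattice and are totally positive or zero then has a leading term. Call a pair $(A,h)$ of holomorphic functions on $\H^n$ \textit{admissible} if the following conditions hold:
\begin{itemize}
\item both functions have arithmetic Fourier series, and the coefficients of $h$ are algebraic integers;
\item $h$ is a nonzero modular form whose weight, added to $k$, is parallel and integral;
\item $A/h$ is a mock theta function with shadow $\Theta_{\phi,S}$.
\end{itemize}

\begin{lemma}\label{PairLemma}
Let $\phi=\phi_{\lambda,\rho}$.
\begin{enumerate}
\item For each $\tau_0\in\H^n$ there is an admissible pair with $h(\tau_0)\neq0$.
\item There is an admissible pair in which the leading coefficient of $h$ is a root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $h_0(\tau):=\vartheta_{\lambda,\rho}(0;\tau)$ is not identically zero. The exponential in the first law of \eqref{Jacobi} is even in each $u_j$, so $D_S\widehat\mu_{\lambda,\rho}|_{u=0}$ has weight $k$. Thus $D_S\mu_{\lambda,\rho}|_{u=0}$ is a mock theta function with shadow $\Theta_{\phi,S}$. By the quotient rule and \eqref{Positive}, it is an arithmetic series divided by $h_0^{|S|+1}$.

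To adjust the weight, we multiply numerator and denominator by one or two of the series
$$
\sum_{x\in1+L\OO}\Bigl(\prod_{j\in I}x_j\Bigr)e\left(x^2\tau\right),\qquad I\subset\{1,\dots,n\},\quad L\in\N .
$$
Such a series has weight $\frac12+\one_I$. For large $L$ it has leading term $e(\tau)$ and does not vanish at a given point. It is therefore enough to arrange each of the two properties for $h_0$.

We are free to choose $r$ and $s$. We may also replace $(\lambda,\rho)$ by $(\lambda+\ell,\rho+\ell'/(2\alpha))$ with $\ell\in\OO$ and $\ell'\in\fd^{-1}$, since this only multiplies $\phi$ by a root of unity. By \eqref{Pell}, $r$ is coprime to $\alpha s$.

(1) The shift by $\ell'$ inserts the factor $e(\ell'sx/r)$ into the series $h_0$, and these factors run through all characters of $\OO/r\OO$. For each $x_0\in\OO+\lambda^*$, the resulting functions $h_0$ therefore have
$$
\sum_{x\in x_0+r\OO}e\left(x^2\tau+2\rho^*x\right)
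$$
in their span. Take $x_0$ in a fixed bounded fundamental domain of $\OO$. All other points of $x_0+r\OO$ are at distance at least $|N(r)|^{1/n}$ from $x_0$. If $|N(r)|$ is large, the term $x_0$ dominates the sum at $\tau_0$. Hence one of the $h_0$ does not vanish at $\tau_0$.

(2) Take $|N(r)|>2^n$, so that $2\alpha s/r\notin\OO$. After replacing $\lambda$ by $\lambda+1$ if necessary, we have $2\lambda^*\notin\OO$. Then $x\mapsto x^2$ is injective on $\OO+\lambda^*$. So $h_0\ne0$, and all its nonzero coefficients are roots of unity.
\end{proof}

Write $R:=R_{\phi,S}$, where $\phi$ is arbitrary. By Lemma \ref{PairLemma} and linearity, there is a congruence subgroup $\Gamma$ such that $R|_k\gamma-R$ is meromorphic for all $\gamma\in\Gamma$. Being smooth, this difference is holomorphic. For $\sigma\in\SL_2(F)$, Proposition \ref{ThetaProposition} (3) and \eqref{Shadow} give a $\phi^\sigma$ such that $R|_k\sigma-R_{\phi^\sigma,S}$ is holomorphic. Define $R^\sigma$ by $R^\sigma|_k\sigma=R_{\phi^\sigma,S}$. Then $R-R^\sigma$ is holomorphic, and we may take $R^\sigma=R$ for $\sigma=1$.

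\begin{lemma}\label{CuspLemma}
If $\gamma\in\Gamma$ fixes $\sigma\infty$, then $R^\sigma|_k\gamma=R^\sigma$.
\end{lemma}

\begin{proof}
The space $\{R_{\chi,S}:\chi\in\Sc\}$ is stable under upper triangular matrices. It therefore contains the holomorphic function $(R^\sigma|_k\gamma-R^\sigma)|_k\sigma$. If $R_{\chi,S}$ is holomorphic, then $\Theta_{\chi,S}=0$, and so $\chi(\nu)+(-1)^{|S'|}\chi(-\nu)=0$ for all $\nu$. The terms of $R_{\chi,S}$ then cancel under $\nu\mapsto-\nu$, and $R_{\chi,S}=0$.
\end{proof}

The next step adapts Knopp's generalized Poincar\'e series \cite{Kn}.

\begin{lemma}\label{PoincareLemma}
Let $M$ be a holomorphic Hilbert modular form of parallel integral weight $w\ge3$. There is a holomorphic function $B$ on $\H^n$ such that $B-MR$ has weight $k+w$.
\end{lemma}

\begin{proof}
After shrinking $\Gamma$, we may assume by linearity that $M=\sum g|_w\gamma$ is one of the series in Proposition \ref{HilbertProposition} (2). By Lemma \ref{CuspLemma}, the series
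$$
P:=\sum_{\gamma\in\Delta\backslash\Gamma}(gR^\sigma)|_{k+w}\gamma
$$
is well defined. By \eqref{Growth}, it is majorized by Poincar\'e or Eisenstein series of the real weights $w\pm\frac12>2$. So it converges locally uniformly and has weight $k+w$. Each term of
$$
B:=MR-P=\sum_{\gamma\in\Delta\backslash\Gamma}(g|_w\gamma)\,\bigl(R-R^\sigma|_k\gamma\bigr)
$$
is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MockTheorem}]
(1) Take $B$ from Lemma \ref{PoincareLemma}. By Lemma \ref{CuspLemma} and the Koecher principle, its exponents are totally positive or zero. Fix a $\overline\Q$-linear projection $\pr:\C\to\overline\Q$, and let it act coefficientwise on formal Fourier series.

For an admissible pair $(A,h)$, the function
$$
G:=hB-MA=h(B-MR)-hM(A/h-R)
$$
is a holomorphic modular form of parallel integral weight. By Proposition \ref{HilbertProposition} (3), $\pr(G)$ is an arithmetic modular form of the same weight. Each coefficient of $hB$ is a finite sum, so as formal series
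\begin{equation}\label{Descent}
h\cdot\pr(B)=\pr(G)+MA .
\end{equation}
Cross-multiplying \eqref{Descent} for two pairs shows that the meromorphic function
$$
B_0:=\frac{\pr(G)+MA}{h}
$$
does not depend on the pair. By Lemma \ref{PairLemma} (1), it is holomorphic on $\H^n$. Moreover,
$$
\frac{B_0}{M}-R=\frac{\pr(G)}{hM}+\left(\frac Ah-R\right)
$$
has weight $k$. Thus $f:=B_0/M$ is a mock theta function with shadow $\Theta_{\phi,S}$.

By the Koecher principle, the exponents of $B_0$ are totally positive or zero. Now use the pair from Lemma \ref{PairLemma} (2). The series $hB_0$ is arithmetic, and $h$ has integral coefficients with a unit as leading coefficient. Solving for the coefficients of $B_0$ in increasing order shows that $B_0=Mf$ is arithmetic. If $M$ has integer coefficients and constant term $1$, then so has $1/M$, and the expansion of $f$ near $\infty$ is arithmetic as well.

(2) Suppose that $f$ is holomorphic and that $\widehat f:=f-R$ has weight $k$ on a torsion-free group $\Gamma$. Write $\Theta:=\Theta_{\phi,S}$. By \eqref{Shadow}, the differential form
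$$
\Omega:=\widehat f\;\overline{\Theta}\;d\tau_1\wedge\bigwedge_{j\ge2}y_j^{k_j-2}\,d\tau_j\wedge d\overline\tau_j
$$
is $\Gamma$-invariant. Since $\overline\Theta$ is holomorphic in $\tau_1$, the form $d\Omega$ is a nonzero constant multiple of $|\Theta|^2y_1^{2-k_1}\prod_{j\ge2}y_j^{k_j}$ times the invariant volume form.

Truncate $\Gamma\backslash\H^n$ at each cusp $\sigma\infty$ along $N(y)=Y^n$, in the coordinates given by $\sigma$. The boundary component has volume $O(Y^{-n})$, and it is covered by a set on which all $y_j\asymp Y$. The function $(\widehat f+R^\sigma)|_k\sigma$ is holomorphic. By Lemma \ref{CuspLemma} and the Koecher principle, it stays bounded on this set as $Y\to\infty$. The same holds for $R_{\phi^\sigma,S}$, and hence for $\widehat f|_k\sigma$. The integral of $\Omega$ over the boundary component is therefore
$$
\ll Y^{-n}\cdot Y^{1+\sum_{j\ge2}k_j}\,\sup|\Theta_{\phi^\sigma,S}| .
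$$
If $S'\neq\emptyset$, the supremum decays exponentially. If $S'=\emptyset$, it is bounded and $k_j=\frac12$ for $j\ge2$, so the integral is $O(Y^{(1-n)/2})$. Since $n\ge2$, it tends to $0$ in both cases. Stokes' theorem gives $\Theta=0$.
\end{proof}

\section{An example}\label{ExampleSection}

Let $F=\Q(\sqrt5)$ and $\OO=\Z[\omega]$, where $\omega^2=\omega+1$ and $\omega_1>1$. We can take
$$
\alpha=-\omega,\quad r=\omega,\quad s=1,\quad\kappa=\frac{\omega^2}{\sqrt5},\quad
\lambda=\frac1{2\omega},\quad\rho=\frac{\kappa}{4\omega}.
$$
Then $\lambda^*=\rho^*=0$, and the denominator of $\mu_{\lambda,\rho}$ is $\vartheta(u;\tau)=\sum_{x\in\OO}e(x^2\tau+2xu)$. Write $\nu=z/\omega$ with $z\in\OO+\frac12$, and put $\chi(\frac12+l+l'\omega):=(-1)^{l+l'}$ for $l,l'\in\Z$. The function $\chi$ is odd, and $\phi_{\lambda,\rho}(\nu)=-i\chi(z)$. Replacing $x$ by $-x$, we find that $\mu:=i\mu_{\lambda,\rho}$ is
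$$
\mu(u;\tau)=\frac{1}{\vartheta(u;\tau)}\sum_{\substack{x\in\OO\\ z\in\OO+\frac12}}
\bigl(\sgn z_1+\sgn(x-z)_1\bigr)\chi(z)\,e\left(\left(x^2-\frac{z^2}{\omega}\right)\tau+2(x-z)u\right).
$$
By Theorem \ref{PDETheorem}, the two functions
$$
\vartheta(u;\tau)^3\left(8\pi i\omega_j\frac{\partial}{\partial\tau_j}+\frac{\partial^2}{\partial u_j^2}\right)\mu(u;\tau),\qquad j=1,2,
$$
are nonzero holomorphic Jacobi forms of index $3-\omega$ and of weights $(4,2)$ and $(2,4)$.

Setting $u=0$ gives a series with integer coefficients,
$$
f(\tau):=\frac14\mu(0;\tau)=\frac{1}{\theta(\tau)}\sum_{\substack{x\in\OO,\ z\in\OO+\frac12\\ x_1>z_1>0}}\chi(z)\,e\left(\left(x^2-\frac{z^2}{\omega}\right)\tau\right).
$$
Its completion
$$
f(\tau)-\frac12\sum_{\substack{z\in\OO+\frac12\\ z_1>0}}\chi(z)\left(1-E\left(2z_1\sqrt{y_1/\omega_1}\right)\right)e\left(-\frac{z^2\tau}{\omega}\right)
$$
has weight $(\frac12,\frac12)$. The shadow is a nonzero multiple of $\sum_z\chi(z)z_1e(-z^2\tau^*/\omega)$, and it does not vanish because $\chi$ is odd. By Theorem \ref{MockTheorem} (2), $f$ has poles along part of the zero set of $\theta$.

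\section{Proof of Theorem \ref{CongruenceTheorem}}\label{CongruenceSection}

Consider the theta series of weight $(p-1)/2$
$$
\theta_p(\tau):=\sum_{\substack{x^{(1)},\dots,x^{(p)}\in\OO\\ x^{(1)}+\dots+x^{(p)}=0}}
e\Bigl(\sum_{i}\bigl(x^{(i)}\bigr)^2\,\tau\Bigr).
$$
The cyclic shift of the $x^{(i)}$ fixes no nonzero vector in this sum, so $\theta_p\equiv1\pmod p$. Apply Theorem \ref{MockTheorem} (1) with $M=\theta_p^6$. After multiplying $f$ and $\phi$ by a positive integer, the $c(m)$ are algebraic integers.

As in \cite{BO,BZ}, we sieve away the non-holomorphic part. There are finitely many $\eta\in F$ and constants $b_\eta$ such that $\sum_\eta b_\eta e(m\eta)$ is the indicator function of $\mathcal{A}$ on $\fm$. By the choice of $\mathcal{A}$, we have $\sum_\eta b_\eta R_{\phi,S}(\tau+\eta)=0$. Translation by $\eta$ preserves half-integral weights, because $\theta(\tau+\eta)$ has weight $\frac12$ by Proposition \ref{ThetaProposition} (1). Hence
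$$
f_{\mathcal{A}}(\tau):=\sum_{m\in\mathcal{A}}c(m)e(m\tau)=\sum_\eta b_\eta f(\tau+\eta)
$$
is a meromorphic modular form of weight $k$. It follows that
$$
G(\tau):=f_{\mathcal{A}}(\tau)\prod_\eta M(\tau+\eta)^{p^j}
$$
is a holomorphic form of some half-integral weight $k'$, and $G\equiv f_{\mathcal{A}}\pmod{p^j}$. Choose $\fn$ such that $G$ is modular on $\Gamma(\fn)$, such that $4p\fd$ divides $\fn$, and such that $\mathcal{A}+\fn\fm=\mathcal{A}$.

Let $\varpi\equiv1\pmod\fn$ be a totally positive prime element. Let $T$ be the Hecke operator of the double coset of $\left(\begin{smallmatrix}\varpi&0\\0&\varpi^{-1}\end{smallmatrix}\right)$, acting on holomorphic forms of weight $k'$ for $\Gamma(\fn)$ (see \cite{Sh2}). Its coset representatives act as
$$
\tau\mapsto\frac{\tau+b}{\varpi^2}\quad(b\in\fn/\varpi^2\fn),\qquad
\tau\mapsto\tau+\frac b\varpi\quad(0\neq b\in\fn/\varpi\fn),\qquad
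\tau\mapsto\varpi^2\tau .
$$
Each comes with a constant factor, which is a root of unity times a product of integral powers of the $\sqrt{\varpi_i}$. The factors in the first family agree, since translations in $\Gamma(\fn)$ permute that family transitively. Write $a_g(m)$ for the coefficients of a form $g$. For $m$ divisible by $\varpi$ we obtain
\begin{equation}\label{Hecke}
a_{Tg}(m)=C_0\,a_g(\varpi^2m)+C_1\,a_g(m)+C_2\,a_g(m/\varpi^2).
\end{equation}
Here the $C_i$ are algebraic, independent of $m$, and integral at $p$, and $C_0$ and $C_2$ are units at $p$.

We finish with a periodicity argument of the kind used by Yang \cite{Ya}. Define polynomials by
$$
P_{-1}:=0,\qquad P_0:=1,\qquad C_0P_{t+1}(X):=(X-C_1)P_t(X)-C_2P_{t-1}(X).
$$
If $\ord_\varpi(m)=1$, then $a_g(m/\varpi^2)=0$. Induction on $t$ in \eqref{Hecke} gives
\begin{equation}\label{Recursion}
a_g\left(\varpi^{2t}m\right)=a_{P_t(T)g}(m).
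\end{equation}
Fix a number field containing the $C_i$ and the coefficients of $G$. Let $V$ be the module of holomorphic forms of weight $k'$ on $\Gamma(\fn)$ whose coefficients are $p$-integral elements of this field. It is stable under $T$, after enlarging the field to contain the constants above and the roots of unity $e(mb/\varpi)$. Since a form is determined by finitely many coefficients, $V/p^jV$ is finite.

The pair $(P_{t-1}(T),P_t(T))$ of endomorphisms of $V/p^jV$ evolves by an invertible recursion on a finite set. It therefore returns infinitely often to its initial value $(0,1)$. So $P_t(T)G\equiv0\pmod{p^j}$ for some $t\ge1$.

Let $m\in\mathcal{A}$ with $\ord_\varpi(m)=1$. Then $\varpi^{2t}m\in\mathcal{A}$, and \eqref{Recursion} yields
$$
c\left(\varpi^{2t}m\right)\equiv a_G\left(\varpi^{2t}m\right)\equiv0\pmod{p^j}.\eqno\qed
$$

\end{document}
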